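# Unavoidable chordal graphs in even-hole-free graphs of large treewidth: beyond clique number three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alecu, Chudnovsky, Hajebi and Spirkl proved that (even hole, $K_4$, $H$)-free graphs have bounded treewidth exactly when $H$ is $K_4$-free and chordal. Hajebi conjectured that the same graphs $H$ work when $K_t$ is excluded in place of $K_4$. We disprove this for every $t\ge5$. For $t\le 7$ we give an exact criterion, valid for every finite family of excluded 2-connected graphs. For every $t$ we enlarge the known family of graphs $H$ that work, and for every $t\ge 5$ we determine explicitly which 2-connected graphs $H$ without an induced 3-sun work.

## 1. Introduction

"Contains" and "free" refer to induced subgraphs. A *hole* is an induced cycle of length at least four, and a graph is *chordal* if it has no hole. We write $S+v$ for $S\cup\{v\}$. Call $H$ **$t$-unavoidable** if finite (even hole, $K_t$, $H$)-free graphs have bounded treewidth.

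### Previous results

- Sintiari and Trotignon [8] constructed *layered wheels*. These show that, for $t\ge4$, every $t$-unavoidable graph is $K_4$-free and chordal.
- Alecu, Chudnovsky, Hajebi and Spirkl [2, Theorems 1.5 and 1.6] proved the converse for $t=4$. They also proved that a *coned forest*, a forest plus a universal vertex, is $t$-unavoidable for all $t$.
- Hajebi [6] proved that *crystals* are $t$-unavoidable for all $t$. These are obtained by gluing coned double stars along the middle edges of the double stars. He also showed that in the theorem for $t=4$, the excluded $K_4$ may be replaced by $K_t$ together with a twice-coned forest.

Hajebi conjectured that every $K_4$-free chordal graph is $t$-unavoidable for all $t$ [6, Conjecture 1.1]. He further conjectured that every even-hole-free graph of large treewidth has an induced subgraph of large treewidth that is complete or $K_4$-free. Chudnovsky and Trotignon [5] refuted the latter statement for general graphs, but their examples have even holes.

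### New results

Call a countably infinite graph **lush** if it is chordal, has an edge, and has every edge in infinitely many triangles.

**Theorem 1.1.** *Let $\mathcal H$ be a finite set of finite 2-connected graphs, with $K_t\in\mathcal H$ for some $t\le7$. Even-hole-free $\mathcal H$-free graphs have bounded treewidth if and only if every lush graph contains a member of $\mathcal H$.*

The case $t=4$ recovers the main theorem of [2]; see the remark after Lemma 3.1. The "if" direction holds for all $t$ and is a limit form of Hajebi's theorem on "phantoms" [6], for which we give a short proof. The "only if" direction is new.

A **frilled cone** is built from a finite tree $T$ with at least one edge. Add an *apex* adjacent to all of $T$. Then, for each edge $vw$ of $T$, add finitely many *pages*, which are vertices adjacent exactly to $v$ and $w$. An edge with at least one page is *frilled*. In a rooted tree, the *level* of an edge is the distance from the root to its farther end.

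**Theorem 1.2.** *A frilled cone is $t$-unavoidable for every $t$ if either*

*(a) every frilled edge is incident with a leaf of $T$; or*

*(b) for some choice of root of $T$, all frilled edges lie in three consecutive levels.*

Every coned forest is contained in a frilled cone without pages. Every crystal is a frilled cone whose tree has height two and whose frilled edges are in the first level. Thus (b) contains both families previously known to work for all $t$.

**Theorem 1.3.** *Let $t\ge5$.*

*(a) Every 2-connected $t$-unavoidable graph is a frilled cone.*

*(b) Some frilled cone with all frilled edges in four consecutive levels is not $t$-unavoidable.*

The *3-sun* is obtained from a triangle by adding, for each edge, a vertex adjacent exactly to its ends. The graph $P_n^2$ has vertices $1,\dots,n$, with $i,j$ adjacent when $|i-j|\in\{1,2\}$.

**Corollary 1.4.** *Let $t\ge5$.*

*(i) A 2-connected 3-sun-free graph is $t$-unavoidable if and only if it is a frilled cone.*

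*(ii) The $K_4$-free chordal graph $P_n^2$ is $t$-unavoidable if and only if $n\le7$.*

*(iii) There are (even hole, $K_5$)-free graphs of arbitrarily large treewidth whose $K_4$-free induced subgraphs have treewidth bounded by an absolute constant.*

*In particular, both conjectures of Hajebi are false.*

*Proof.* A frilled edge with neither end a leaf produces a 3-sun. So (i) follows from Theorems 1.2(a) and 1.3(a).

The graph $P_7^2$ is a frilled cone as in Theorem 1.2(a), with apex $4$, path $2,3,5,6$ and pages $1,7$. In a frilled cone, the apex is adjacent to all other vertices of degree at least three. Since $P_8^2$ has six vertices of degree at least three and maximum degree four, it is not a frilled cone. This gives (ii).

For (iii), take (even hole, $K_5$, $P_8^2$)-free graphs of large treewidth and apply [2, Theorem 1.5] to their $K_4$-free induced subgraphs. ∎

## 2. From large treewidth to lush graphs

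In this section $G$ is finite, even-hole-free and $K_t$-free. The common neighbours of two nonadjacent vertices form a clique, so

$$\text{two nonadjacent vertices have fewer than } t \text{ common neighbours.}\tag{1}$$

In particular, $G$ has no $K_{t,t}$ subgraph. Also, $G$ contains no *theta* (a subdivision of $K_{2,3}$), since every theta has an even hole. We quote three results.

**(A)** ([1]; see [2, Corollary 2.2].) If the treewidth of $G$ is large enough in terms of $n$ and $t$, then some two nonadjacent vertices are joined by $n$ internally disjoint induced paths.

**(B)** ([3, Theorem 4.2]; see also [4, Theorem 3.2].) There is $q=q(t)$ such that the following holds in every $(C_4,K_t)$-free graph. If $Z$ is a stable set, $x\notin Z$, and there are more than $q$ paths from $x$ to $Z$, pairwise disjoint except at $x$, then some induced tree contains three vertices of $Z$.

**(C)** ([2, Theorem 3.2].) Let $C$ be a hole of $G$. Let $u,v\notin C$ be adjacent, each with a neighbour in $C$, but with no common neighbour in $C$. Then one of $u,v$ has exactly two neighbours in $C$, and these are adjacent.

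The use below of many holes through one path, and of first common neighbours, comes from [2]. The use of (B) follows [4].

**Lemma 2.1.** *Let $n$ be large in terms of $m$ and $t$. Let $K$ be a nonempty vertex set, and let $x\notin K$ have no neighbour in $K$. Let $R_1,\dots,R_n$ be induced paths in $G-K$ that start at $x$ and are otherwise disjoint. Suppose the last vertex $r_i$ of $R_i$ is its only vertex complete to $K$. Then there is $i$ such that, for at least $m$ indices $j\ne i$, the vertex $r_i$ has a neighbour in $R_j$ and is nonadjacent to both ends of $R_j$.*

*Proof.* By (1), fewer than $t$ of the $r_i$ are adjacent to $x$; discard their paths. By Ramsey's theorem we may assume the $r_i$ form a stable set.

Colour each pair $i<j$ according to whether $r_i$ has a neighbour in $R_j$, and whether $r_j$ has a neighbour in $R_i$. A large monochromatic set gives the conclusion unless both answers are negative.

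In that case every $r_i$ has degree one in the graph induced on the corresponding paths. By (B), this graph contains a subdivided claw whose three leaves are among the $r_i$. Its centre $c$ is not complete to $K$, so it has a non-neighbour $k\in K$. Joining $k$ to its neighbour closest to $c$ on each leg gives a theta, a contradiction. ∎

A *kaleidoscope* is a family of holes $C_i$ that share a three-vertex path $x,a,y$ and are otherwise disjoint. Put $W_i=C_i-\{x,a,y\}$.

**Lemma 2.2.** *Let $u,v$ be adjacent vertices outside a kaleidoscope, with no neighbours in $\{x,y\}$ and not both adjacent to $a$. Suppose each has a neighbour in every $W_i$. Then the number of $W_i$ containing no common neighbour of $u,v$ is bounded in terms of $t$.*

*Proof.* Suppose there are many such paths. By (C) and symmetry, for many $i$ the neighbours of $u$ in $C_i$ are exactly two adjacent vertices $p_i,q_i\in W_i$. Let $p_i$ be the one nearer to $x$ along $C_i-a$. Since $G$ has no $K_{t,t}$ subgraph, Ramsey's theorem lets us assume there are no edges between distinct pairs $\{p_i,q_i\}$.

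Apply Lemma 2.1 twice, with $K=\{u\}$, to the subpaths of $C_i-a$ from $x$ to $p_i$. We obtain an index $j$ and nonadjacent neighbours $s,s'$ of $u$ outside $C_j$. Each has a neighbour in $C_j$, and neither is adjacent to $p_j$ or $q_j$. They have no common neighbour in $C_j$, since $G$ is $C_4$-free.

Let $P$ be $C_j$ with the edge $p_jq_j$ deleted. It has even length. For nonempty $S\subseteq\{s,s'\}$, cut $P$ at all vertices with a neighbour in $S$.

Each of the two end pieces forms a hole with $u$ and one vertex of $S$, so it has even length. Every other piece forms an induced cycle either with one vertex of $S$ or with $s,u,s'$, so it has odd length. Hence the number of cutting vertices is odd.

But the number for $\{s,s'\}$ is the sum of those for $\{s\}$ and $\{s'\}$, a contradiction. ∎

**Proposition 2.3.** *Let $\mathcal G$ be a class of (even hole, $K_t$)-free graphs of unbounded treewidth. There is a lush graph each of whose finite induced subgraphs is contained in a member of $\mathcal G$.*

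*Proof.* Fix pairs $e_3,e_4,\dots$, with $e_n\subseteq\{1,\dots,n-1\}$, such that every pair of positive integers occurs infinitely often. Call a graph on $\{1,\dots,N\}$ *good* if $12$ is an edge and, for each $n\ge 3$, the earlier neighbours of $n$ form a clique that includes $e_n$ whenever $e_n$ is an edge.

It suffices to find, for each $N$, a good graph on $N$ vertices in a member of $\mathcal G$. König's infinity lemma then gives the required lush graph.

Fix $N$ and take $G\in\mathcal G$ of large treewidth. Below, "many" means a number tending to infinity with that treewidth.

By (A), there are many internally disjoint induced paths between nonadjacent vertices $a,b$. Delete $a$ from them and apply Lemma 2.1 three times, with $K=\{a\}$ and common end $b$. We obtain three pairwise nonadjacent neighbours of $a$, and many disjoint induced paths that contain neighbours of all three but no neighbour of $a$. No vertex of these paths is adjacent to two of the three, since $G$ is $C_4$-free.

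Shorten each path minimally, subject to containing neighbours of all three. Each of its ends is then the unique neighbour in the path of one of the three. By pigeonholing, we can name the three vertices $x,y,z_1$ so that many of the shortened paths $W_i$ form a kaleidoscope with $x,a,y$.

We now choose $z_2,\dots,z_N$, discarding some holes at each step. We maintain the following conditions.

- The chosen vertices lie outside the many remaining holes, and each has a neighbour in every remaining $W_i$.
- No chosen vertex is adjacent to $x$ or $y$, and only $z_1$ is adjacent to $a$.

To choose $z_n$, let $K=\{z_i:i\in e_n\}$ if $n\ge3$ and this pair is an edge. Otherwise let $K=\{z_1\}$.

Discard each $W_i$ with no vertex complete to $K$. Also discard each $W_i$ containing a common neighbour of two nonadjacent vertices of $\{x,y,z_1,\dots,z_{n-1}\}$. By Lemma 2.2 and (1), boundedly many paths are lost.

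Apply Lemma 2.1 to the paths from $x$ along $W_i$ to the first vertex complete to $K$. Let $z_n$ be the resulting vertex, and keep the many other paths in which it has a neighbour. Both conditions persist. The earlier neighbours of $z_n$ form a clique including $K$, so $z_1,\dots,z_N$ induce a good graph. ∎

## 3. Frilled cones in lush graphs

Let $M$ be a lush graph of bounded clique number; it satisfies (1). Write $\Gamma(S)$ for the set of common neighbours of $S$. Write $X\subseteq^*Y$ if $X\setminus Y$ is finite.

For a finite vertex set $U$, a *trace on $U$* is a set $S\subseteq U$ such that infinitely many vertices have neighbourhood exactly $S$ in $U$. By (1), every trace is a clique. Since $M$ is lush, every edge within $U$ lies in a trace.

**Lemma 3.1.** *For all but finitely many vertices $y$, every trace on $U$ is also a trace on $U+y$. The same holds within every induced subgraph of $M$.*

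*Proof.* Let $Y$ be the infinite set of vertices witnessing a given trace. The trace is lost only if $y$ is adjacent to all but finitely many members of $Y$. By (1), such vertices $y$ form a clique, so there are finitely many. There are also finitely many traces. ∎

If $M$ is $K_4$-free, every edge within $U$ is itself a trace. We can therefore build any 2-tree in $M$ one vertex at a time. Every $K_4$-free chordal graph is contained in a 2-tree [2], so Proposition 2.3 recovers the 4-unavoidability of these graphs.

### Pages and branches

An edge $vw$ *escapes* $u$ if $\Gamma(v,w)\setminus N(u)$ is infinite. By Proposition 2.3, to prove Theorem 1.2 it suffices to find an induced copy of $T$ in some $N(u)$ such that every frilled edge escapes $u$.

Indeed, we can then add the pages edge by edge. For a frilled edge $vw$, take an infinite stable subset of $\Gamma(v,w)\setminus N[u]$. Each previously chosen vertex other than $u,v,w$ is nonadjacent to $v$ or to $w$, so it has finitely many neighbours in this subset. Choose the pages outside those neighbourhoods.

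Fix $X\subseteq V(M)$. A *branch of $X$ at $v\in X$* is an infinite set $Y\subseteq X\cap N(v)$ such that
$$X\cap\Gamma(v,w)\subseteq^*Y\qquad\text{for every }w\in Y.$$
By (1) and Lemma 3.1 we have the following, where traces are taken in $M[X]$.

> **(2)** Let $U\subseteq X$ be finite and let $\{v\}$ be a trace on $U$. The vertices of $X\setminus U$ whose only neighbour in $U$ is $v$, and whose addition to $U$ preserves all traces, form a branch at $v$.

**Lemma 3.2.** *Suppose $M[X]$ has a vertex of infinite degree, and let $E$ be a set of its edges. Suppose every branch of $X$, at any vertex $v$, contains a vertex $w$ with $vw\in E$ and $X\cap N(w)\not\subseteq^*N(v)$. Then every finite tree has an induced copy $U$ in $M[X]$, with all edges in $E$, such that every singleton of $U$ is a trace on $U$ in $M[X]$.*

*Proof.* Start at a vertex of infinite degree and add leaves one at a time. To add a leaf at $v$, choose $w$ as in the hypothesis from the branch in (2). All old traces survive. Infinitely many neighbours of $w$ in $X$ are nonadjacent to $v$, and by (1) only finitely many have a neighbour in $U-v$. So $\{w\}$ is also a trace. ∎

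### Proof of Theorem 1.2(a)

Consider triples $(A,u,X)$ where $A$ is a clique, $u\in A$, the set $X\subseteq\Gamma(A)$ is infinite, and
$$\Gamma(u,w)\subseteq^*X\qquad\text{for all }w\in X.$$
An example is $(\{u\},u,N(u))$ for any nonisolated vertex $u$. Choose a triple with $|A|$ maximum.

Every branch $Y$ of $X$ at $v$ contains a vertex $w$ such that $vw$ escapes $u$. Otherwise, for every $w\in Y$ we would have $\Gamma(v,w)\subseteq^*\Gamma(u,w)\subseteq^*X$, and hence $\Gamma(v,w)\subseteq^*Y$. Then $(A+v,v,Y)$ would contradict maximality.

Next we find induced trees in $X$, in the spirit of Kierstead and Penrice [7]. Choose a clique $B\subseteq X$ and a nonempty set $X'\subseteq X\cap\Gamma(B)$ such that all degrees in $M[X']$ are infinite, with $|B|$ maximum. The pair $(\emptyset,X)$ is a candidate.

By maximality, every branch $Y$ of $X'$ at $v$ has a vertex $w$ with finitely many neighbours in $Y$. Then $X'\cap\Gamma(v,w)$ is finite, so $X'\cap N(w)\not\subseteq^*N(v)$. Thus Lemma 3.2 applies to $X'$, with $E$ consisting of all its edges.

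Use that lemma to embed $T$ minus its leaves, or one vertex if $T=K_2$. Every singleton of this copy is also a trace in $M[X]$. Now add the leaves one at a time from the branches of $X$ in (2), always choosing an edge that escapes $u$. ∎

### Proof of Theorem 1.2(b)

Consider tuples $(a_1,\dots,a_k;X)$ where $A=\{a_1,\dots,a_k\}$ is a clique of size $k\ge 1$ and $X\subseteq\Gamma(A)$ is infinite. Put $A_i=\{a_1,\dots,a_i\}$. We require every $w\in X$ to satisfy:

- **(i)** $\Gamma(A+w)$ is infinite, and $\Gamma(A+w)\subseteq^*X$;
- **(ii)** for each $2\le i\le k$, either $\Gamma(A_{i-1}+w)\subseteq^*N(a_i)$ or $\Gamma(a_i,w)\subseteq^*\Gamma(A_{i-1})$.

An example is $(a_1;N(a_1))$ for any nonisolated vertex $a_1$. Choose a tuple with $k$ maximum.

Every branch $Y$ of $X$ at $v$ contains a vertex $w$ with
$$\Gamma(A+w)\not\subseteq^*N(v)\qquad\text{and}\qquad\Gamma(v,w)\not\subseteq^*\Gamma(A).\tag{3}$$
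Suppose not. Then $(a_1,\dots,a_k,v;Y)$ satisfies (ii). For each $w\in Y$, one of the two inclusions denied in (3) holds, and either one makes $\Gamma(A+v+w)$ infinite. Moreover,
$$\Gamma(A+v+w)\subseteq^*X\cap\Gamma(v,w)\subseteq^*Y.$$
So (i) also holds, contradicting maximality.

Let $E$ be the set of edges of $M[X]$ that escape some $a_i$. By (3) and (i), Lemma 3.2 applies. For $e\in E$, let $\mu(e)$ be the least $i$ such that $e$ escapes $a_i$.

> **(4)** If $e,f\in E$ share an end $w$ and $\mu(f)\le\mu(e)=i$, then $f$ escapes $a_i$.

To prove this we may assume $\mu(f)<i$. We have $\Gamma(e)\subseteq^*\Gamma(A_{i-1}+w)$, and $e$ escapes $a_i$. So the first alternative in (ii) fails. If $f$ did not escape $a_i$, the second alternative would give
$$\Gamma(f)\subseteq^*\Gamma(a_i,w)\subseteq^*\Gamma(A_{i-1}),$$
contrary to $\mu(f)<i$. This proves (4).

Let $n=|V(T)|$, and let the frilled edges lie in levels $j-1,j,j+1$, where $1\le j\le n$. By Lemma 3.2, embed a complete rooted tree of height $2n+2k+1$ and very large branching, with all edges in $E$. Pigeonholing from the leaves upwards gives a complete $n$-ary subtree of the same height in which $\mu$ depends only on the level.

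Some value of $\mu$ occurs three times among levels $n+1,\dots,n+2k+1$. On the interval from the first to the third occurrence, the maximum of $\mu$ is attained at an interior level $\ell$. Let this maximum be $i$. By (4), all edges in levels $\ell-1,\ell,\ell+1$ escape $a_i$. Embed $T$ downwards from a vertex at depth $\ell-j$, and take $a_i$ as the apex. ∎

## 4. From lush graphs to large treewidth

The following construction is a variant of the layered wheels of [8, 5].

**Proposition 4.1.** *Let $M$ be a $K_7$-free lush graph, and let $g\ge5$ and $n\ge1$. There is a finite even-hole-free graph $G$ of treewidth at least $n$ such that every hole has length at least $g$, and every 2-connected chordal induced subgraph of $G$ is contained in $M$.*

This implies Theorem 1.1. If some lush graph is $\mathcal H$-free, take $g$ larger than the order of every member of $\mathcal H$. The resulting graphs $G$ are $\mathcal H$-free. The converse is Proposition 2.3.

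### 4.1 The construction

We build induced cycles $L_0,\dots,L_n$, called *layers*, each of length at least $g$. Orient each layer, and write $w^-,w^+$ for the predecessor and successor of $w$. Let $K(w)$ be the set of neighbours of $w$ in earlier layers. We maintain:

> **(5)** Each $K(w)$ is a clique. Two vertices of one layer that both have neighbours in earlier layers are at distance at least $g$ along that layer.

Let $L_0$ be an odd cycle of length at least $g$. Suppose $L_i$ has been built.

For each $w\in L_i$ with $K=K(w)\ne\emptyset$, choose an *interval cover* of $K$. This is a sequence of nonempty sets $S_1,\dots,S_m$ with union $K$, in which the sets containing any given vertex are consecutive. For now the choice is arbitrary.

For each $w\in L_i$ we create a path $P_w$ from $p_w$ to $q_w$, described by a word. The terms of the word correspond, in order, to *marked* vertices of $P_w$, starting with $p_w$ and ending with $q_w$. A term $S^\varepsilon$ denotes a vertex joined to every member of its *label* $S$, whose distance from $p_w$ along $P_w$ has parity $\varepsilon$. Consecutive marked vertices are at distance $g$ or $g+1$, as the parities require. We abbreviate $\{u\}$ to $u$.

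If $K=\emptyset$, the word is $w^0w^1w^0$. Otherwise it is
$$w^0w^1w^0\,K^0K^1\,w^1\ (S_1+w)^0\,R_1\,(S_2+w)^0\cdots R_{m-1}\,(S_m+w)^0\ w^1\,K^1K^0\,w^0w^1w^0,$$
where $R_j$ lists the terms $u^1$, for $u\in(S_j\cap S_{j+1})+w$, in any order.

Add the edges $p_ww^-$ and $q_ww^+$. Finally, join $q_w$ to $p_{w^+}$ by a new path of odd length at least $g$. These joining paths and the $P_w$ form $L_{i+1}$, and (5) persists.

Every vertex of $K(w)+w$ has a neighbour in $P_w$. By induction every vertex has a neighbour in each later layer. The layers therefore give a $K_{n+1}$ minor, and the treewidth is at least $n$.

Consider a hole and the last layer it meets. Unless the hole is that layer, take a component of their intersection. It is not a single vertex, since each $K(v)$ is a clique. Both its ends have neighbours in earlier layers, so it has length at least $g$ by (5). Thus every hole has length at least $g$.

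### 4.2 There are no even holes

The words have two parity properties.

- **(P1)** For $u\in K+w$, consecutive neighbours of $u$ on $P_w$ are at odd distance.
- **(P2)** Let $u,v\in K+w$ be distinct. Suppose a subpath of $P_w$ has one end adjacent to $u$, its other end adjacent to $v$, and no further edges to $\{u,v\}$. Then it has even length.

For (P1), the parities of the terms containing $u$ alternate. This is where the interval property is used.

For (P2), we may assume the ends are distinct. First suppose an end is a term of some $R_j$, say $u^1$. Both $S_j+w$ and $S_{j+1}+w$ contain $u$. So the other end is also a term of $R_j$, and both have parity $1$.

Now suppose neither end is a term of any $R_j$. If $u,v\in K$, both ends have labels of the form $S_j+w$, and parity $0$. If $v=w$, the subpath joins one of the four terms labelled $K$ to the neighbouring term labelled $w$, which has the same parity. The case $u=w$ is symmetric. This proves (P2).

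We add $L_{i+1}$ in three stages, and show that every step preserves even-hole-freeness. If a hole $C$ meets a newly added path $P$, the *attachments* of a component $Q$ of $C\cap P$ are the vertices immediately before and after $Q$ on $C$. They may coincide.

**Stage 1: add the paths $P=P_w$ with $K=K(w)\ne\emptyset$, one at a time.** By (5), just before $P$ is added, $w^-$ and $w^+$ have degree two, are nonadjacent, and have no neighbours in $K$. Also $N(w)=K\cup\{w^-,w^+\}$.

Let $C$ be a hole meeting $P$. Suppose a component $Q$ has equal or adjacent attachments $u,v$, so that $C=Q\cup\{u,v\}$.

If $u=v$, then $u\in K+w$ and $C$ is odd by (P1). If they are adjacent, they cannot be $w,w^-$ or $w,w^+$, since those pairs form triangles with $p_w$ and $q_w$. Hence $u,v\in K+w$, and $C$ is odd by (P2).

We may therefore assume that each component has distinct nonadjacent attachments. Neither is $w$, and at least one is $w^-$ or $w^+$. Thus $C$ uses $p_ww^-$ or $q_ww^+$, so $w\notin C$. Consequently $w^-\in C$ forces $p_w\in C$, and $w^+\in C$ forces $q_w\in C$.

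If $P\subseteq C$, then $C\cap K=\emptyset$; put $R=P$.

Otherwise, each component runs from $p_w$ to the first vertex labelled $K$, or from the last vertex labelled $K$ to $q_w$. Each such component has even length. Its inner end is complete to $K$, so $C$ has exactly one vertex $u\in K$. If there is one component, let $R$ be that component. If there are two, let $R$ be their union together with $u$.

In every case, $R$ is a subpath of $C$ of even length that includes $C\cap P$. The only neighbours of $w$ in $C-R$ are the two nonadjacent vertices next to $R$. Replacing $R$ by $w$ gives a hole of the previous graph with the same parity as $C$. So $C$ is odd.

**Stage 2: add the paths $P=P_w$ with $K(w)=\emptyset$, one at a time.** When adding $P_w$, also add the temporary edges $q_{w^-}p_w$ and $q_wp_{w^+}$ whenever their other ends are already present.

Before this step, $N(w)$ is the union of two cliques with no edges between them. One clique, $X$, consists of $w^-$ and, if present, $q_{w^-}$. The other, $Y$, consists of $w^+$ and, if present, $p_{w^+}$. The only neighbour in $P$ of a vertex of $X$ is $p_w$, and that of a vertex of $Y$ is $q_w$.

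Let $Q$ be a component of $C\cap P$ for a hole $C$. If its attachments coincide, they equal $w$, and $C$ is odd by (P1).

Otherwise, by symmetry, one attachment lies in $X$. The other cannot lie in $X+w$, as this would give a triangle with $p_w$. So it lies in $Y$, and $Q=P$. No further vertex of $X\cup Y\cup\{w\}$ lies in $C$, since each has a neighbour in $P$. Replacing $P$ by $w$ gives an earlier hole of the same parity.

**Stage 3: subdivide the temporary edges $q_wp_{w^+}$ into odd paths, one at a time.** A hole using the new path contracts to an induced cycle of the previous graph with the same parity. A hole that avoids its interior and misses one of its ends was already a hole.

Suppose a hole avoids the interior and contains both ends. It cannot contain both $w$ and $w^+$, which form a triangle with $q_w$. So it contains exactly one of them, say $u$, and continues from $q_w$ into $P_w$ and from $p_{w^+}$ into $P_{w^+}$.

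Unmarked vertices have degree two. Hence the hole contains the penultimate marked vertex of $P_w$, which is adjacent to $w$, and the second marked vertex of $P_{w^+}$, which is adjacent to $w^+$. Then $u$ has three neighbours in the hole, a contradiction.

Thus $G$ is even-hole-free, for every choice of interval covers.

### 4.3 Choosing the covers

We group the vertices into overlapping sets called *patches*. Each edge of a layer starts a patch consisting of its two ends. Each vertex $v$ with $K(v)\ne\emptyset$ receives a *home* patch as follows.

- If $|K(v)|=1$, the edge $K(v)+v$ starts a new patch, which is the home of $v$.
- If $v=p_w$ or $v=q_w$, then $v$ joins the patch started by the layer edge $K(v)$.
- Otherwise $v\in P_w$ for some $w$, and $K(v)$ is $K(w)$ or some $S_j+w$. Then $v$ joins the home of $w$.

When $v$ joins a patch, its neighbours among the vertices already there are exactly $K(v)$.

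Assign each layer edge to its own patch, and assign the edges between $v$ and $K(v)$ to the home of $v$. By induction, all edges of the clique $K(v)+v$ are assigned to the home of $v$. By (5), every triangle lies in such a clique.

In a 2-connected chordal graph, any two edges are linked by a sequence of triangles, consecutive ones sharing an edge. To see this, take a cycle through both edges and repeatedly split it along chords. It follows that every 2-connected chordal induced subgraph of $G$ lies in a single patch.

It remains to choose the covers so that every patch is contained in $M$. During the construction we maintain an induced embedding of each patch in $M$. Call a subset of a patch *available* if its image is a trace on the image of the patch.

Map the starting edge of a patch to any edge of $M$; it is then available. If $K(v)$ is available when $v$ joins, Lemma 3.1 lets us extend the embedding to $v$ while keeping all available sets available. In particular, $K(v)$ itself stays available. So it suffices, before building $L_{i+1}$, to choose for each $w\in L_i$ with $K(w)\neq\emptyset$ an interval cover for which every $S_j+w$ is available in the home of $w$.

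At that moment the neighbours of $w$ in its home are exactly $K(w)$. Every edge lies in an available set, and available sets are cliques. So the sets $S\subseteq K(w)$ with $S+w$ available cover $K(w)$. Take a minimal subcover.

If it has at most two members, it is an interval cover. Suppose it has at least three. By minimality, each member has a vertex belonging to no other member. Since $M$ is $K_7$-free, $|K(w)|\le5$. Hence there are vertices $u,v$ such that every other vertex belongs to exactly one member. List first the members containing $u$ but not $v$, then those containing both, then those containing $v$ but not $u$, and then the rest. This is an interval cover.

This proves Proposition 4.1 and Theorem 1.1. ∎

## 5. Proof of Theorem 1.3

For $t\ge5$, a $t$-unavoidable graph is 5-unavoidable, and it is $K_4$-free by [8]. If it is 2-connected, Theorem 1.1 shows that it is contained in every $K_5$-free lush graph. We give one such graph for each part.

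### Part (a)

Start with one red edge. For each red edge $ab$, add a new tree $T_{ab}$ in which every degree is countably infinite. Join all its vertices to $a$ and $b$, and colour the edges of $T_{ab}$ red. Repeat indefinitely, and call the result $M_1$.

This graph is obtained by gluing $K_5$-free chordal graphs along edges, and each edge lies in infinitely many triangles. So $M_1$ is lush and $K_5$-free.

Every triangle has exactly one red edge and is of one of two types:

- **type I:** $abv$, where $ab$ is red and $v\in T_{ab}$;
- **type II:** $avw$, where $ab$ is red and $vw$ is an edge of $T_{ab}$.

For $v\in T_{ab}$, the triangles containing the non-red edge $av$ are $abv$ and the triangles $avw$ with $w\in T_{ab}$.

Let $H$ be a finite 2-connected $K_4$-free induced subgraph of $M_1$. Its triangles cover its edges and are linked through shared edges. Since $H$ is $K_4$-free, a type I triangle of $H$ can share only its red edge with another triangle of $H$. For the same reason, each red edge lies in at most one type II triangle of $H$.

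If $H$ has no type II triangle, all its triangles share one edge, and $H$ is a coned star.

Otherwise, its type II triangles are linked to one another through non-red edges. They therefore have the form $avw$ for one fixed vertex $a$ and one fixed tree $T_{ab}$, and their red edges form a subtree $T$. Every other triangle of $H$ is $vwp$, where $vw\in E(T)$ and $p\in T_{vw}$. So $H$ is a frilled cone with apex $a$. ∎

### Part (b)

We construct $M_2$ using *sites*, which are ordered cliques of three kinds $X,Y,Z$. Start with an edge $ab$ and the site $Z(a,b)$. To *use* a site, add a new vertex $w$ adjacent exactly to its vertices, and create new sites as follows.

| Site used | Sites created with $w$ |
|---|---|
| $Z(a,b)$ | $X(a,b,w)$ |
| $X(a,b,c)$ | $Y(a,b,w)$ and $X(a,c,w)$ |
| $Y(a,b,c)$ | $X(b,a,w)$ and $Z(c,w)$ |

Use sites one at a time, so that every site is used infinitely often. This orders the vertices by age. The last entry of a created site is its youngest vertex, and is the vertex with which it was created.

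The older neighbours of each vertex form a clique of size at most three, and every edge lies in a site. Thus $M_2$ is lush and $K_5$-free.

Call a triangle *central* if the ends of each of its edges have a common neighbour distinct from, and nonadjacent to, the third vertex.

> **(6)** Let $uvw$ be central, with $w$ youngest. Then either $w$ was added at a site $X(a,b,c)$ with $\{u,v\}=\{b,c\}$, or it was added at a site $Y(a,b,c)$ with $c\in\{u,v\}$.

In every other case, the table shows that we can name $u,v$ so that the only site created with $w$ that contains $v$ is $X(u,v,w)$ or $Y(u,v,w)$. Using this site creates no site containing both $v$ and $w$. Hence it is the only site ever to contain both, and every younger common neighbour of $v,w$ is adjacent to $u$. The older neighbours of $w$ form a clique containing $u$. So the triangle is not central. This proves (6).

> **(7)** There is no path $u_0,\dots,u_4$ in a neighbourhood $N(z)$ such that, for $1\le i\le4$, the triangle $zu_{i-1}u_i$ is central with youngest vertex $u_i$.

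Suppose there is, and let $s_i$ be the site at which $u_i$ was added. Record the kind of $s_i$ and the position of $z$ in it. By (6), the possibilities are $X_2,X_3,Y_1,Y_2,Y_3$.

Again by (6), the last entry of $s_i$ is $z$ or $u_{i-1}$. For $i\ge2$ it must be the younger vertex $u_{i-1}$, so $s_i$ was created by using $s_{i-1}$. The table forces the transitions
$$X_3\to X_2,\qquad Y_1\to X_2,\qquad X_2\to Y_2,\qquad Y_2\to X_1,\qquad Y_3\to Z_1.$$
Since $X_1$ and $Z_1$ are not allowed, the sequence has at most three terms. This proves (7).

Let $H$ be the frilled cone with apex $z$, path $v_{-1},v_0,\dots,v_9$, and one page on each of the eight edges of $P=v_0,\dots,v_8$. With root $v_4$, its frilled edges lie in levels one to four.

Suppose $M_2$ contains $H$. Every triangle formed by $z$ and an edge of $P$ is central. Since older neighbours form cliques, the vertices of $P$ get younger as we move away from its oldest vertex. For the same reason, at most two vertices of $P$ are older than $z$, and if there are two then they are adjacent.

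If at most one is older than $z$, start at the oldest vertex of $P$ and walk four edges in a direction where this is possible. If two are older, delete the edge between them. One of the two remaining subpaths has at least four edges; walk four edges along it, starting at the deleted edge. Either walk contradicts (7). So $H$ is not $t$-unavoidable. ∎

## 6. What remains open

The restriction $t\le7$ in Theorem 1.1 is used only to order a minimal cover at the end of Section 4.3. We do not know whether the criterion holds for larger $t$. For $t\ge5$, we also do not have an explicit description of all $t$-unavoidable graphs that contain a 3-sun or are not 2-connected.
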